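\documentclass{article}
\title{Congruences between cusp forms which are invisible in cohomology.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Vbar}{\overline{V}}
\newcommand{\uom}{\underline{\omega}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
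\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\rank}{rank}
\def\smallmat#1#2#3#4{\bigl(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\bigr)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

\begin{abstract}
By theorems of Hida and Ribet, integral cohomology detects all congruences
modulo $p$ between cusp forms of weight $k\leq p$. We show that this fails in
large weight for every $p\geq5$. We compute the discrepancy exactly for forms
of slope one in most weights, and up to a bounded error in every fixed slope.
\end{abstract}

\section{Introduction.}

Let $p\geq5$ be a prime, let $N$ be prime to $p$, put $\Gamma=\Gamma_1(N)$,
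and let $k\geq2$. The cusp forms of weight~$k$ for $\Gamma$ have two natural
integral structures. The first is the module
$S_k=S_k(\Gamma,\Z)\otimes\Zp$, defined using $q$-expansions. The second is
parabolic cohomology. Writing $V_r$ for the homogeneous polynomials of
degree~$r$ in $\Zp[x,y]$, this is
$$H_k=\mathrm{image}\bigl(H^1_c(\Gamma,V_{k-2})\to
H^1(\Gamma,V_{k-2}\otimes\Qp)\bigr).$$
The $\Zp$-algebra $\T$ generated by all the Hecke operators acts faithfully
on both.

Each structure gives a way to measure congruences. Let $K/\Qp$ be a finite
extension with ring of integers $\cO$, and let $e\in\T\otimes K$ be an
idempotent; it divides the eigenforms into two sets. With
$S=S_k\otimes\cO$ and $H=H_k\otimes\cO$, the \emph{congruence module} and the
\emph{cohomological congruence module} of $e$ are
$$C(e)=eS/(S\cap eS),\qquad C^{\coh}(e)=eH/(H\cap eH).$$
The first is non-zero exactly when a form in the image of $e$ is
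non-trivially congruent to a form in its kernel. If $e$ is the projector onto
a newform $f$, we write $c(f)$ and $c^{\coh}(f)$ for the annihilators in
$\cO$ of the two modules. Hida discovered in~\cite{hida1} that, away from
small primes, the second of these is computed by the value at $s=1$ of the
adjoint $L$-function of $f$. To conclude that this $L$-value finds all the
congruences satisfied by $f$, one has to compare the two modules. The
following is known.

\begin{theorem}\label{thm:known}\leavevmode

(1) (Hida) The annihilator of $C(e)$ kills $C^{\coh}(e)$.

(2) (Hida, Ribet) If $k\leq p$, then $C(e)\neq0$ if and only if
$C^{\coh}(e)\neq0$.

(3) (Hida, Wiles) If $f$ is an ordinary newform of any weight whose mod~$p$
Galois representation $\rhobar_f$ is irreducible and $p$-distinguished, then
$c(f)=c^{\coh}(f)$.
\end{theorem}

\begin{remark}
Part (1) follows from the duality between $\T$ and $S_k$. Part (2) was proved
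in~\cite{hida2} under an ordinarity hypothesis, which was removed
in~\cite{ribet}; see~\cite{wiese} for $k=p+1$, and~\cite{fj} for the equality
$c(f)=c^{\coh}(f)$ when $k<p$ and $\rhobar_f$ is irreducible. For (3)
see~\cite{hida3} and Theorem~2.1 of~\cite{wiles}. When $p$ is fixed and $k$
is large there are a great many congruences between non-ordinary forms
(\cite{jochnowitz}, \cite{ce}), and neither (2) nor (3) applies to them.
Pollack and Weston observed in~\cite{pw} that mod~$p$ multiplicity one can
fail in large weight, so the usual method of comparison is not available.
\end{remark}

This leaves the following question, which as far as we know has been open
since Ribet's paper.

\begin{question}\label{q:main}
If $k$ is large compared with $p$, does $C(e)\neq0$ still imply
$C^{\coh}(e)\neq0$? How are the sizes of the two modules related?
\end{question}

We show that the answer to the first part is no, and that the discrepancy is
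governed by the slope. Let $v$ be the valuation with $v(p)=1$; the
\emph{slope} of an eigenform is $v(a_p)$. Let $e_h\in\T\otimes\Qp$ be the
projector onto the forms of slope~$h$. In slope one we can compute both
modules exactly, provided that
\begin{equation}\tag{$*$}
k-2\equiv b\pmod{p-1}\quad\mbox{with}\quad 3\leq b\leq p-2,
\qquad\mbox{and}\qquad k-2\not\equiv b\pmod p.
\end{equation}
Write $M_w^{\ord}$ and $S_w^{\ord}$ for the ordinary parts of the spaces of
modular forms and of cusp forms of weight~$w$ for $\Gamma$.

\begin{theorem}\label{thm:one}
Assume $(*)$, and put
$$n=\Bigl\lfloor\log_p\frac{k-p-1}{b}\Bigr\rfloor,\qquad
d=\dim M_b^{\ord}+\dim S_{p+1-b}^{\ord},\qquad
d'=\dim M_{p+1-b}^{\ord}+\dim S_{p+1-b}^{\ord}.$$
Then $C(e_1)\cong(\Z/p^n\Z)^d$. On the other hand $C^{\coh}(e_1)=0$ if the
base~$p$ digits of $k-2$ have sum~$b$, and $C^{\coh}(e_1)\cong(\Z/p\Z)^{d'}$
if they do not.
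\end{theorem}

No hypothesis on residual representations is needed. Taking $k=bp^j+2$ gives
arbitrarily deep congruences of which cohomology sees nothing. The same thing
happens for individual newforms. For example there is a level one eigenform
$f$ of weight~$222$, with coefficients in $\Z_{17}$, such that $c(f)=(17)$
and $c^{\coh}(f)=(1)$. Corollary~\ref{cor:newform} gives the formula which
replaces $c(f)=c^{\coh}(f)$ in slope one.

For other slopes we have a less precise result, valid in all weights.

\begin{theorem}\label{thm:all}
For each $h\geq0$ there is an integer $\kappa=\kappa(N,p,h)$ such that the
following hold for all $k\geq2$.

(1) $C^{\coh}(e_h)$ is killed by $p^\kappa$.

(2) $C(e_h)\cong\bigoplus_{j=1}^{d_h}\Z/p^{a_j}\Z$, where
$d_h=\rank e_hS_k$ and $|a_j-h\log_pk|\leq\kappa$ for every $j$.
\end{theorem}

In particular every newform of slope $h$ has $v(c(f))\geq h\log_pk-\kappa$.
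So the congruence module depends on the archimedean size of the weight,
whereas the cohomological one stays bounded, and slope zero is the only slope
in which the two can remain comparable. We do not treat $p=2$ or $3$. We also
point out that our idempotents are defined over $\Qp$; we make no claim about
those defined over $\Q$.

The proofs study $T_p$ on each lattice separately. On $S_k$ we use the
filtration by weight. Roughly speaking $T_p$ divides the filtration by $p$,
and does so surjectively modulo~$p$. It therefore takes about $\log_pk$ steps
to carry $S_k$ down to the bounded range where the forms of slope $h$ live,
and each step contributes $p^h$ to the denominator of $e_h$. On $H_k$ we use
the polynomial $x^py-xy^p$. As in \S4 of~\cite{bg}, its multiples are killed
by $T_p$ modulo~$p$, so here a single step suffices. For
Theorem~\ref{thm:one} we also need to know which Jordan--H\"older factors of
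$V_{k-2}/p$ can contribute to slope one. We get this by elimination, from the
reductions of crystalline representations computed in~\cite{breuil},
\cite{berger} and~\cite{bgr} using the $p$-adic local Langlands
correspondence.

\section{Modular forms, modular symbols and their reductions.}

This section collects known results. We write $T$ for $T_p$, and $\T^{Np}$
for the abstract $\Zp$-algebra generated by the $T_\ell$ for $\ell\nmid Np$
and the diamond operators.

We regard modular forms as in~\cite{katz}, as sections of powers of $\uom$ on
$X_1(N)$ over $\Zp$. If $N\leq4$ then $X_1(N)$ means the moduli stack. This
makes no difference, because one can add a full level~3 structure and take
invariants under a group of order prime to $p$. For $w\geq2$, the space
$S_w/p$ is the whole space of mod~$p$ cusp forms of weight~$w$. The
Eisenstein series $E=E_{p-1}$ has $q$-expansion congruent to~$1$ modulo~$p$.
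It lifts the Hasse invariant, which has simple zeros at the supersingular
points. The valuation of a form at an elliptic curve with good reduction is
computed using a N\'eron differential.

For a prime $\ell\nmid N$ we have
$(T_\ell g)(\cE)=\ell^{-1}\sum_\pi\pi^*g(\cE')$, the sum being over the
$\ell+1$ isogenies $\pi:\cE\to\cE'$ of degree~$\ell$. Suppose that $\ell=p$
and $v(E(\cE))=p/(p+1)$. Then by Theorem~3.10.7 of~\cite{katz} and its proof,
each $\pi$ satisfies
\begin{equation}\label{eq:katz}
v(E(\cE'))=\frac1{p+1},\qquad
v(\pi^*:\uom_{\cE'}\to\uom_{\cE})=\frac1{p+1}.
\end{equation}
(For the second equality, the $p-1$ non-zero points of $\ker\pi$ all have
valuation $1/(p^2-1)$ in the formal group.)

Matrices act on $V_r$ on the right by
$(P|\smallmat abcd)(x,y)=P(ax+by,cx+dy)$, and we put $\Vbar_r=V_r/p$. Let $A$
be a finitely generated $\Zp$-module with a continuous right action of
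$\GL_2(\Zp)$. By Proposition~4.2 of~\cite{as} we can identify
$H^1_c(\Gamma,A)$ with the module of modular symbols
$$\Symb(A)=\Hom_\Gamma(\Delta_0,A),$$
where $\Delta_0$ is the group of degree zero divisors on $\mathbf{P}^1(\Q)$,
a finitely generated $\Z[\Gamma]$-module. The Hecke operators away from $p$
act on $\Symb(A)$ functorially in~$A$. On $\Symb(V_r)$ we also have
\begin{equation}\label{eq:T}
(T\phi)(D)=\sum_\delta\phi(\delta D)|\delta,
\end{equation}
where $\delta$ runs through $p+1$ integer matrices of determinant $p$ which
do not depend on~$r$. One of them is $\smallmat100p$, and their row spaces
modulo~$p$ are the $p+1$ lines in $\Fp^2$. The kernel of
$\Symb(V_r)\to H_{r+2}$ is torsion-free, and its systems of eigenvalues are
those of Eisenstein series of weight $r+2$ and level~$N$.

Put $\theta=x^py-xy^p$. Then $\theta|\delta\equiv\det(\delta)\theta$
modulo~$p$ for every matrix $\delta$ over $\Zp$. Suppose that $r\geq p+1$ and
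$r\equiv b$ modulo $p-1$, with $3\leq b\leq p-2$. Evaluation identifies
$\Vbar_r/\theta\Vbar_{r-p-1}$ with the space $Q$ of $\Fp$-valued functions on
$\Fp^2\smallsetminus\{0\}$ which are homogeneous of degree~$b$, and by
Lemma~3.2 of~\cite{as} there is an exact sequence
\begin{equation}\label{eq:Q}
0\to\Vbar_b\to Q\to\Vbar_{p-1-b}\otimes\det{}^b\to0.
\end{equation}

Finally we recall what we need about Galois representations. Let $\omega$ be
the mod~$p$ cyclotomic character, and let $I_p\subset D_p$ be inertia and
decomposition groups at~$p$. Restrictions to $I_p$ are always understood to
be semisimplified.

\begin{theorem}\label{thm:galois}
Let $f$ be a cuspidal eigenform for $\Gamma$ of weight $w\geq2$ and
slope~$h$.

(1) (Deligne) If $h=0$ then $\rhobar_f|_{I_p}\cong1\oplus\omega^{w-1}$.

(2) (Fontaine) If $h>0$ and $w\leq p+1$ then $\rhobar_f|_{D_p}$ is
irreducible.

(3) (Breuil, Berger) If $w=b+p+1$ with $3\leq b\leq p-2$, and $h\neq0,1$,
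then $\rhobar_f|_{D_p}$ is irreducible.

(4) (Breuil, Berger, Bhattacharya--Ghate--Rozensztajn) If $k=w$
satisfies~$(*)$ and $h=1$, then $\rhobar_f|_{I_p}\cong\omega\oplus\omega^b$.
\end{theorem}

For (1) and (2) see Theorems~2.5 and~2.6 of~\cite{edixhoven}. Part (3), and
(4) for $w=b+p+1$, are contained in Th\'eor\`eme~3.2.1 of~\cite{berger},
which rests on~\cite{breuil}. The rest of (4) is in Theorem~1.1
of~\cite{bgr}.

\begin{defn}
Let $3\leq b\leq p-2$. A maximal ideal $\mathfrak m\subset\T^{Np}$ with
finite residue field has \emph{type~$b$} if there is a semisimple
$\rhobar:\Gal(\overline\Q/\Q)\to\GL_2(\Fpbar)$, unramified outside $Np$,
whose Frobenius traces are the $T_\ell$ modulo~$\mathfrak m$, and such that
$\rhobar|_{I_p}\cong\omega\oplus\omega^b$. Given such an $\mathfrak m$ we
write $\cH(A)=\Symb(A)_{\mathfrak m}$.
\end{defn}

By Theorem~\ref{thm:galois}(4), if $(*)$ holds then $e_1$ kills the
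localisations of $S_k$ and $H_k$ at all the other maximal ideals.

\begin{lemma}\label{lem:type}
Let $\mathfrak m$ have type~$b$.

(1) The functor $\cH$ is exact.

(2) If $r\equiv b$ modulo $p-1$ then $\cH(V_r)=H_{r+2,\mathfrak m}$.

(3) $S_{b+2,\mathfrak m}=0$ and $\cH(\Vbar_b)=0$.

(4) Every eigenform in $S_{b+p+1,\mathfrak m}\otimes\Qpbar$ has slope one.
\end{lemma}
\begin{proof}
For (1) it is enough to show that $H^2_c(\Gamma,A)=A_\Gamma$ vanishes after
localisation, and we may assume that $A$ is simple. Since $\Gamma$ surjects
onto $\SL_2(\Fp)$, we have $A_\Gamma=0$ unless $A=\det^i$. In that case the
eigenvalues are those of $\omega^i\oplus\omega^{i+1}$, which is not of
type~$b$ because $\omega^{b-1}\neq\omega^{\pm1}$.

An Eisenstein series or an ordinary cusp form has the trivial character in
$\rhobar|_{I_p}$, so is not of type~$b$. This gives~(2). Together with parts
(2) and (3) of Theorem~\ref{thm:galois}, it also gives
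$S_{b+2,\mathfrak m}=0$ and~(4). Finally
$\cH(\Vbar_b)=H_{b+2,\mathfrak m}/p=0$.
\end{proof}

\section{Lemmas about $T_p$ and the weight filtration.}

Fix $k$ and write $S=S_k$. It is convenient to index the weight $i+p+1$
by~$i$. So we put
$$I=\{i\in\Z:\ 1-p\leq i\leq k-p-1,\ \ i\equiv k-2\!\!\pmod{p-1}\},$$
and for $i\in I$ we define
$$m(i)=\frac{k-p-1-i}{p-1},\qquad F_i=E^{m(i)}S_{i+p+1}\subseteq S.$$
The set $I$ has exactly one negative element. The $F_i$ form an increasing
filtration of $S$ by direct summands, with $F_{k-p-1}=S$. Choose submodules
$G_j$ such that $F_i=\bigoplus_{j\leq i}G_j$ for all~$i$. Their ranks are
bounded in terms of $N$ and $p$. For $g\in S\otimes\Qp$ let $g_j$ be its
component in $G_j\otimes\Qp$, and let $v(g)$ be the largest $a$ with
$g\in p^aS$.

\begin{lemma}\label{lem:gauss}
Let $s>0$ be rational. If $g\in S$ has valuation at least $c$ at every point
where $v(E)=s$, then $v(g_j)+s\,m(j)\geq c$ for all $j\geq0$ in~$I$.
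\end{lemma}
\begin{proof}
Choose $j\geq0$ minimising $v(g_j)+s\,m(j)$; we may assume $g_j\neq0$. Write
$g_j=p^{v(g_j)}E^{m(j)}g'$. The reduction of $g'$ does not come from weight
$j+2\geq2$, so it is non-zero at some supersingular point. After trivialising
$\uom$, the deformation ring of that point is $W(\Fpbar)[[t]]$ with $t=E$.

Consider the coefficient of $t^{m(j)}$ in the expansion of $g$. The
components $g_i$ with $i<j$ do not contribute to it. Those with $i>j$ have
$v(g_i)>v(g_j)$, by the choice of~$j$. So this coefficient has valuation
exactly $v(g_j)$, and the lemma follows from Cauchy's inequality on the
circle $v(t)=s$.
\end{proof}

The next lemma is a version for classical forms of the estimates of
Katz~\cite{katz} and Wan~\cite{wan}. Because of our choice of indexing it has
no constant term, which will matter when we iterate it.

\begin{lemma}\label{lem:matrix}
Let $i,j\in I$ and $g\in F_i$. Then
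$$v((Tg)_j)\geq\frac{pj-i}{p^2-1},\qquad\mbox{and}\qquad
v((T_\ell g)_j)\geq\frac{j-i}{p-1}\quad\mbox{for }\ell\nmid Np.$$
The diamond operators preserve $F_i$.
\end{lemma}
\begin{proof}
If $j<0$ then both bounds are at most zero and there is nothing to prove, so
assume $j\geq0$. The form $g$ is divisible by $E^{m(i)}$. By~\eqref{eq:katz},
$Tg$ therefore has valuation at least $(k+m(i))/(p+1)-1$ wherever
$v(E)=p/(p+1)$. Lemma~\ref{lem:gauss} gives
$$v((Tg)_j)\geq\frac{k-p-1+m(i)-p\,m(j)}{p+1}=\frac{pj-i}{p^2-1}.$$
Isogenies of degree prime to $p$ preserve the condition $v(E)\geq1$, so
$T_\ell g$ has valuation at least $m(i)$ wherever $v(E)=1$. Hence
$v((T_\ell g)_j)\geq m(i)-m(j)$, which is the second bound. The last
assertion holds because $E$ has level one.
\end{proof}

In particular $T$ maps $F_{pi}/p$ into $F_i/p$. We need to know that this map
is onto; in level one that is a theorem of Dewar~\cite{dewar}.

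\begin{lemma}\label{lem:onto}
If $i\geq1$ and $pi\in I$, then $T:F_{pi}/p\to F_i/p$ is surjective.
\end{lemma}
\begin{proof}
On $q$-expansions modulo $p$ the operator $T$ is
$U:\sum a_\nu q^\nu\mapsto\sum a_{p\nu}q^\nu$. We work on $X_1(N)_{\Fp}$,
where $S_w/p=H^0(\Omega^1\otimes\uom^{w-2})$. Let $\Sigma$ be the
supersingular divisor, so that $\cO(\Sigma)\cong\uom^{p-1}$. The Cartier
operator $\Fr_*\Omega^1\to\Omega^1$ has kernel $\cB\cong\Fr_*\cO/\cO$. In
terms of a local parameter $t$, it sends $t^{p-1}dt$ to $dt$, and $\cB$ has
basis $t^adt$ for $0\leq a\leq p-2$. So there is an exact sequence
$$0\to\cB(-\Sigma)\to\Fr_*\bigl(\Omega^1(-(p-1)\Sigma)\bigr)
\to\Omega^1\to0.$$
Tensoring with $\uom^{i+p-1}$ gives
$$0\to\cB\otimes\uom^i\to\Fr_*(\Omega^1\otimes\uom^{pi+p-1})
\to\Omega^1\otimes\uom^{i+p-1}\to0.$$
On global sections the last map is $U:S_{pi+p+1}/p\to S_{i+p+1}/p$. The group
$H^1(\cB\otimes\uom^i)$ is a quotient of $H^1(\uom^{pi})$, which is zero
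because $pi\geq2$.
\end{proof}

Put $\lambda=1/(2(p-1))$, and note that $\lambda<p/(p^2-1)$. If $\xi$ is a
linear form on $S\otimes\Qp$ and $A$ is a finitely generated submodule, we
write $v(\xi|A)$ for the least valuation of an element of $\xi(A)$. The
following proposition is the source of the logarithms in both main theorems.

\begin{proposition}\label{prop:propagate}
Let $\xi$ be a non-zero linear form, and let $i\geq1$ be an element of $I$
such that
$$v(\xi|F_j)\geq v(\xi|F_i)-\lambda(j-i)\qquad\mbox{for all }j\geq i.$$
Then for every $a\geq0$ with $p^ai\leq k-p-1$ we have
$$v(\xi|F_i)-\lambda k/p^a\ \leq\ v(\xi T^a|S)\ \leq\ v(\xi|F_i).$$
\end{proposition}
\begin{proof}
Scale $\xi$ so that $v(\xi|F_i)=0$. For $0<\mu\leq\lambda$, call a triple
$(\xi,i,\mu)$ \emph{good} if $v(\xi|F_i)=0$ and $v(\xi|F_j)\geq-\mu(j-i)$ for
all $j\geq i$. We claim that if $(\xi,i,\mu)$ is good and $pi\in I$, then
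$(\xi T,pi,\mu/p)$ is good. Granting this, $(\xi T^a,p^ai,\lambda/p^a)$ is
good, and the proposition follows on taking $j=k-p-1$.

Let $g\in F_j$ with $j\geq pi$, and write $Tg=g'+\sum_{z>i}(Tg)_z$ with
$g'\in F_i$. Then $v(\xi(g'))\geq0$. By Lemma~\ref{lem:matrix},
$$v((Tg)_z)\geq\max\Bigl(0,\frac{pz-j}{p^2-1}\Bigr)\geq\frac\mu p(pz-j).$$
So $\xi((Tg)_z)$ has valuation at least
$\frac\mu p(pz-j)-\mu(z-i)=-\frac\mu p(j-pi)$, which gives the required
inequality. If $j=pi$ then this valuation is in fact at least
$(\frac p{p^2-1}-\mu)(z-i)>0$. In that case $g'$ modulo~$p$ can be chosen
freely by Lemma~\ref{lem:onto}, and so $v(\xi T|F_{pi})=0$.
\end{proof}

\section{The two congruence modules in a fixed slope.}

In this section we prove Theorem~\ref{thm:all}. Implied constants depend only
on $N$, $p$ and~$h$. We start with a quantitative form of the Riesz theory
of~\cite{serre}. The valuation of a matrix is the least valuation of its
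entries.

\begin{lemma}\label{lem:riesz}
Let $T$ be a square matrix over $\Qpbar$ whose $i$th row has valuation at
least $c_i$, and put $R(h)=\sum_i\max(0,h-c_i)$. Let $e_h$ be the spectral
projector for the eigenvalues of valuation~$h$. Then
$v(T^ae_h)\geq ah-2R(h)$ for all $a\in\Z$, where negative powers of $T$ are
taken on the image of~$e_h$.
\end{lemma}
\begin{proof}
Let $s\in\Q$ not be the valuation of an eigenvalue, and suppose $v(z)=-s$.
Then $v(\det(1-zT))\leq0$, and the $i$th row of $1-zT$ has valuation at least
$\min(0,c_i-s)$. By Cramer's rule $v((1-zT)^{-1})\geq-R(s)$. On this circle
we have, with the evident notation,
$$(1-zT)^{-1}=\sum_{a\geq0}z^aT^ae_{>s}-\sum_{a<0}z^aT^ae_{<s}.$$
Cauchy's inequalities, together with $e_{<s}=1-e_{>s}$, give
$v(T^ae_{>s})\geq as-R(s)$ for $a\geq0$ and $v(T^ae_{<s})\geq as-R(s)$ for
$a\leq0$. Let $s$ tend to $h$, from below in the first inequality and from
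above in the second, and use $e_h=e_{\geq h}e_{\leq h}$.
\end{proof}

The count of elementary divisors in the next proof is in the style
of~\cite{buzzard}.

\begin{proposition}\label{prop:cohbounded}
Suppose that $\Delta_0$ is generated by $\gamma$ elements over $\Z[\Gamma]$.
Then $C^{\coh}(e_h)$ is killed by $p^a$, where
$a=\gamma(p+1)\lceil h\rceil(\lceil h\rceil+1)$.
\end{proposition}
\begin{proof}
Put $r=k-2$, and for $j\geq1$ put
$A_j=\sum_{i=0}^jp^{j-i}\theta^iV_{r-i(p+1)}$, where terms of negative degree
are zero. This lattice is stable under $\GL_2(\Zp)$, and
$A_j|\delta\subseteq p^jV_r$ if $\det\delta=p$. So $T$ modulo $p^j$ factors
through $\Symb(V_r)/\Symb(A_j)$, which embeds in $(V_r/A_j)^\gamma$. The
module $V_r/A_j$ needs at most $(p+1)j$ generators. It follows that, on the
quotient $H_k$ of $\Symb(V_r)$, at most $\gamma(p+1)j$ elementary divisors of
$T$ have valuation less than~$j$. Now apply Lemma~\ref{lem:riesz} in a basis
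of $H_k$ adapted to $TH_k$, for which
$R(h)\leq\sum_{j=1}^{\lceil h\rceil}\gamma(p+1)j$.
\end{proof}

\begin{proposition}\label{prop:log}
Put $e=e_h$ and $B=S\cap eS$. Every non-zero linear form $\xi$ with
$\xi=\xi e$ satisfies
$$v(\xi|eS)=v(\xi|B)-h\log_pk+O(1).$$
\end{proposition}
\begin{proof}
We may discard finitely many $k$. Define a second valuation on $S\otimes\Qp$
by $v^\dagger(g)=\min_i(v(g_i)-\lambda i)$. The dual valuation is
$v^\dagger(\xi)=\min_i(v(\xi|G_i)+\lambda i)$. For $g\in G_i$,
Lemma~\ref{lem:matrix} gives
\begin{equation}\label{eq:compact}
v^\dagger((Tg)_j)-v^\dagger(g)\geq\frac{i+j}{2(p+1)}
\geq\frac{\max(i,j)}{2(p+1)}-\frac12.
\end{equation}
Extend scalars, and rescale bases of the $G_i$ to get an orthonormal basis
for $v^\dagger$. Since the $G_i$ have bounded rank, Lemma~\ref{lem:riesz}
applies with $R(h)=O(1)$. Hence, uniformly in $a\in\Z$ and in non-zero
$f\in B$,
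\begin{equation}\label{eq:powers}
v^\dagger(T^af)=v^\dagger(f)+ah+O(1),\qquad
v^\dagger(\xi T^ae)=v^\dagger(\xi)+ah+O(1).
\end{equation}

We first compare $v$ and $v^\dagger$ on $B$. Clearly
$v(f)\geq v^\dagger(f)-\frac12$. By~\eqref{eq:compact}
and~\eqref{eq:powers} there is an $i$ with
$$v(f_i)-\lambda i+\frac i{2(p+1)}-\frac12\leq v^\dagger(Tf)
\leq v^\dagger(f)+O(1).$$
Since $v(f_i)-\lambda i\geq v^\dagger(f)$, this forces $i=O(1)$, and then
$v(f)\leq v(f_i)\leq v^\dagger(f)+O(1)$. As $e$ is bounded for $v^\dagger$,
we deduce that
\begin{equation}\label{eq:onB}
v(\xi|B)=v^\dagger(\xi)+O(1).
\end{equation}

Now choose $i\geq1$ in $I$ minimising $v(\xi|F_i)+\lambda i$. The minimum
lies between $v^\dagger(\xi)$ and $v^\dagger(\xi)+1$. If $i$ is not the least
positive element of $I$, then $v(\xi|F_i)=v(\xi|G_i)$. Writing
$\xi=(\xi T^{-1}e)T$ and using~\eqref{eq:compact} and~\eqref{eq:powers}, we
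see that
$$v(\xi|G_i)+\lambda i\geq v^\dagger(\xi)+\frac i{2(p+1)}-O(1).$$
So in all cases $i\leq i_0$, for a constant $i_0$ independent of $\xi$
and~$k$. Put $a=\lfloor\log_p((k-p-1)/i_0)\rfloor$. The choice of $i$ means
that Proposition~\ref{prop:propagate} applies, and it gives
$v(\xi T^a|S)=v^\dagger(\xi)+O(1)$.

The integer $a$ does not depend on $\xi$, so we may replace $\xi$ by
$\xi T^{-a}e$. By~\eqref{eq:powers} this gives
$v(\xi|eS)=v^\dagger(\xi)-ah+O(1)$, and we conclude by~\eqref{eq:onB}.
\end{proof}

\begin{corollary}
Theorem~\ref{thm:all} holds.
\end{corollary}
\begin{proof}
Part (1) is Proposition~\ref{prop:cohbounded}. For (2), choose a basis $f_j$
of $B$ such that the $p^{-a_j}f_j$ form a basis of $eS$, and apply
Proposition~\ref{prop:log} to the dual basis.
\end{proof}

\section{Analysis of slope one: $q$-expansions.}

For the rest of the paper we assume $(*)$; note that this forces
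$k\geq b+p+1$. We put $e=e_1$, $B=S\cap eS$ and $u=T/p$. The operator $u$
need not preserve $S$, even after localisation, so we look for a lattice
which it does preserve.

The two smallest elements of $I$ are $b-p+1$ and $b$. Put $n(b-p+1)=-1$, and
$n(i)=\lfloor\log_p(i/b)\rfloor$ for $i\geq b$. The integer $n$ of
Theorem~\ref{thm:one} is $n(k-p-1)$. Define
$$\Lambda=\bigoplus_{i\in I}p^{n(i)}G_i,\qquad
\Lambda'=\Lambda\cap S=\bigoplus_{i\in I}p^{\max(0,n(i))}G_i.$$

\begin{lemma}\label{lem:Lambda}\leavevmode

(1) $\Lambda$ and $\Lambda'$ are stable under $\T^{Np}$, and
$\Lambda_{\mathfrak m}=\Lambda'_{\mathfrak m}$ if $\mathfrak m$ has type~$b$.

(2) $u\Lambda'\subseteq\Lambda$.

(3) If $g\in G_i$, $j\geq i$ and $j>b$, then $(ug)_j\in p^{n(j)+1}G_j$.
\end{lemma}
\begin{proof}
The function $n(i)$ is non-decreasing, and increases by at most one between
consecutive elements of $I$. So stability follows from
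Lemma~\ref{lem:matrix}. Multiplication by $p$ identifies $\Lambda/\Lambda'$
with the submodule $S_{b+2}/p$ of $S/p$, so the rest of (1) follows from
Lemma~\ref{lem:type}(3).

For (2), let $g\in G_i$ and put $\nu=\max(0,n(i))$. We must show that
$\nu+v((Tg)_j)\geq n(j)+1$, which is clear unless $n(j)\geq\nu$. In that case
$j\geq p^{n(j)}b$ and $i<p^{\nu+1}b$, so
$$pj-i>(p^{n(j)+1}-p^{\nu+1})b\geq(n(j)-\nu)(p^2-1).$$
By Lemma~\ref{lem:matrix} the integer $v((Tg)_j)$ is greater than
$n(j)-\nu$, as required.

For (3), note that $j>(n(j)+1)(p+1)$. Indeed $j\geq b+p-1\geq p+2$, and
$j\geq3p^{n(j)}$. So $v((Tg)_j)\geq j/(p+1)>n(j)+1$.
\end{proof}

\begin{proposition}\label{prop:qone}
We have $B\subseteq F_b+pS$ and $eS=p^{-n}B$.
\end{proposition}
\begin{proof}
Let $\mathfrak m$ have type~$b$. By Lemma~\ref{lem:Lambda}, $u$ preserves
$\Lambda'_{\mathfrak m}$, and on this module $e=\lim_au^{a!}$. Since $e$
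kills the other localisations, $B'=e\Lambda'$ is contained in $\Lambda'$, and
$u$ is an automorphism of $B'$.

For $z\geq b$ in $I$, consider the assertion that $f_j\in p^{n(j)+1}G_j$ for
all $f\in B'$ and all $j>z$. It is vacuous for $z=k-p-1$. Suppose that it
holds for some $z>b$, let $f\in B'$, and consider $(uf)_z$. The components
$f_i$ with $i>z$ lie in $p\Lambda'$, so they contribute elements of
$p^{n(z)+1}G_z$ by Lemma~\ref{lem:Lambda}(2). So do those with $i\leq z$, by
Lemma~\ref{lem:Lambda}(3). As $uB'=B'$, the assertion holds for $z-(p-1)$. By
induction it holds for $z=b$, that is,
\begin{equation}\label{eq:low}
B'\subseteq F_b+p\Lambda'.
\end{equation}
Since $F_b$ is a direct summand of $S$ contained in $\Lambda'$, it follows
that $B'\cap pS\subseteq p\Lambda'$, and so $B'\cap pS=pB'$. Hence $B'=B$,
which proves the first claim. Applying $e$ to~\eqref{eq:low} and using
Nakayama's lemma, we also get $eF_b=B$.

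For $j\geq b$ we have $p^{n(j)}F_j\subseteq\Lambda'$, so
$eF_j\subseteq p^{-n(j)}B$. In particular $T^neS\subseteq u^nB=B$. Let
$\xi=\xi e$ be any linear form with $v(\xi|B)=0$. Then $v(\xi|F_b)=0$, and
for $j\geq b$ we have
$$v(\xi|F_j)\geq-n(j)\geq-\lambda(p^{n(j)}-1)b\geq-\lambda(j-b).$$
Proposition~\ref{prop:propagate}, with $i=b$ and $a=n$, gives
$v(\xi|T^neS)\leq0$. As $\xi$ was arbitrary, $T^neS=B$. Therefore
$eS=T^{-n}B=p^{-n}B$.
\end{proof}

\section{Analysis of slope one: cohomology.}

Put $r=k-2$ and $V=V_r$. Let $V'=pV+\theta V_{r-p-1}$ be the kernel of
$V\to Q$, and let $V''\subset V$ be the preimage of $\Vbar_b\subset Q$. Fix
$\mathfrak m$ of type~$b$. By Lemma~\ref{lem:type} we may define
$$H=\cH(V)=H_{k,\mathfrak m},\qquad H'=\cH(V')=\cH(V''),$$
and we have $pH\subseteq H'\subseteq H$ and $H/H'=\cH(Q)$.

The elements of $V'$ take values in $p\Zp$ on $\Zp^2$. For $P\in V'$ let
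$\widetilde P$ be the function $P/p$ modulo~$p$ on
$\Zp^2\smallsetminus p\Zp^2$. It lies in the space $J$ of $\Fp$-valued
functions $\Phi$ which are homogeneous of degree $b$ under $\Zp^\times$, and
for which each map $w\mapsto\Phi(w_0+pw)$ is an affine function of $w$
modulo~$p$. The space $J$ has dimension $2(p+1)$, contains $Q$, and does not
depend on~$r$. We get a map $H'\to\cH(J)$, written
$\phi\mapsto\widetilde\phi$. If $\phi\in H$ then $\widetilde{p\phi}$ is just
the image of $\phi$ in $\cH(Q)$.

We shall compare $r$ with its smallest possible value $r_1=b+p-1$, and we use
a subscript~1 for the objects attached to $r_1$. If $\widetilde P=0$ then $P$
modulo~$p$ has a double zero at each point of $\mathbf{P}^1(\Fp)$. As
$r_1<2p+2$, the kernel of $V'_{r_1}\to J$ is therefore $pV'_{r_1}$. So
$W=H_1'/pH_1'$ is a subspace of $\cH(J)$, and there is an exact sequence
\begin{equation}\label{eq:W}
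0\to\cH(Q)\to W\to\cH(\Vbar_{b-2}\otimes\det)\to0.
\end{equation}
If $r>r_1$ then $r-p-1\geq p$, so $\theta V_{r-p-1}$ surjects onto $J/Q$, and
$V'\to J$ is surjective. In all cases, then, the image of $H'$ in $\cH(J)$
contains~$W$.

The next lemma carries the computation of $T$ in \S4 of~\cite{bg} to higher
$p$-adic precision. Put $m=(r-b)/(p-1)$, which is prime to $p$ by~$(*)$.

\begin{lemma}\label{lem:u}\leavevmode

(1) $u$ preserves $H'$.

(2) If $\phi\in H'$ and $\widetilde\phi=0$, then $u\phi\in pH'$. In
particular $u$ acts on the image of $H'$ in $\cH(J)$.

(3) This action preserves $W$, and is given there by $mu_1$. It is invertible
on~$W$.
\end{lemma}
\begin{proof}
Let $P=\sum c_ix^{r-i}y^i\in V'$, so that $c_0=p\alpha$ with $\alpha\in\Zp$.
For $\delta=\smallmat100p$ we have
\begin{equation}\label{eq:expand}
p^{-1}P|\delta\equiv\alpha x^r+c_1x^{r-1}y+pc_2x^{r-2}y^2\pmod{p^2V}.
\end{equation}
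Modulo $p$ we have $\alpha=\widetilde P(1,0)$ and
$c_1=\widetilde P(1,p)-\widetilde P(1,0)$. Since $b\geq3$, the monomials
$x^{r-i}y^i$ and $x^{b-i}y^i$ define the same function on $\Fp^2$ for
$i\leq2$, so the three monomials in~\eqref{eq:expand} lie in $V''$. Hence
$p^{-1}P|\delta$ lies in $V''$, and in $pV''$ if $\widetilde P=0$. Every
$\delta$ in~\eqref{eq:T} lies in $\GL_2(\Zp)\smallmat100p\GL_2(\Zp)$, so the
same holds for all of them. This proves (1) and~(2).

For $x\in\Zp$ and $a\geq2$ we have
$x^{a+m(p-1)}\equiv x^a+m(x^{p-1}-1)x^a$ modulo~$p^2$. So, as a function on
$\Zp^2$ with values in $\Z/p^2\Z$, the right side of~\eqref{eq:expand} is the
sum of an element of $V_b$ and
$$m(x^{p-1}-1)(\alpha x^b+c_1x^{b-1}y).$$
The latter is $pm$ times an $\Fp$-valued function which depends only on
$\widetilde P$, and not on~$r$. Summing over the matrices in~\eqref{eq:T}, we
find for $\phi\in H'$ and $D\in\Delta_0$ a congruence of functions
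$$(u\phi)(D)\equiv\Psi_D+pm\,\Phi_D\pmod{p^2},$$
where $\Psi_D\in V_b$, and $\Phi_D$ depends only on $\widetilde\phi$ and~$D$.
By (1) the left side takes values in $p\Zp$, so $\Psi_D\in pV_b$. Thus
$\widetilde{u\phi}(D)-m\Phi_D\in\Vbar_b$.

Now suppose that $\phi_1\in H_1'$ has $\widetilde{\phi_1}=\widetilde\phi$.
The same calculation applies to $\phi_1$, with $1$ in place of~$m$. So
$\widetilde{u\phi}-m\,\widetilde{u_1\phi_1}$ lies in $\cH(\Vbar_b)$, which is
zero. Finally $u_1$ is an automorphism of $H'_1$, by
Lemma~\ref{lem:type}(4).
\end{proof}

\begin{corollary}\label{cor:W}
We have $eH'\subseteq H'$, and $\phi\mapsto\widetilde\phi$ induces an
isomorphism $eH'/peH'\cong W$.
\end{corollary}
\begin{proof}
On $H'$ we have $e=\lim_au^{a!}$. So $e$ preserves $H'$ and acts as the
identity on $W$, and the image of $eH'$ contains~$W$. By the Eichler--Shimura
isomorphism $\rank eH'=2\rank B_{\mathfrak m}$ and
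$\dim W=2\rank S_{b+p+1,\mathfrak m}$. The first claim of
Proposition~\ref{prop:qone} embeds $B/p$ in $S_{b+p+1}/p$, so
$\rank eH'\leq\dim W$. The result follows.
\end{proof}

Let $\sigma$ be the sum of the base~$p$ digits of $r$. As $\sigma\equiv b$
modulo $p-1$, either $\sigma=b$ or $\sigma\geq p$. The way in which the span
of the $r$th powers of linear forms depends on $\sigma$ is familiar
from~\cite{bhg}; we include the short argument.

\begin{lemma}\label{lem:digits}
If $\sigma=b$ then $TH\subseteq pH$. If $\sigma\neq b$, then any $\phi\in H$
with $T\phi\in pH$ lies in~$H'$.
\end{lemma}
\begin{proof}
Modulo $p$, the term of~\eqref{eq:T} indexed by $\delta$ is a multiple of the
$r$th power of the linear form given by the row space of~$\delta$. Let
$Z\subseteq\Vbar_r$ be the span of these $p+1$ powers.

Suppose $\sigma=b$, and write $r=\sum r_ip^i$ in base~$p$. For $a,c\in\Fp$ we
have $(ax+cy)^r=\prod_i(ax^{p^i}+cy^{p^i})^{r_i}$, which is homogeneous of
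degree $b$ in $(a,c)$. So $\dim Z\leq b+1$. As $Z$ maps onto
$\Vbar_b\subset Q$, we get $Z\cong\Vbar_b$. Hence $\cH(Z)=0$, and
$TH\subseteq pH$.

Suppose $\sigma\geq p$. By Lucas's theorem, for each $0\leq a\leq p-1$ there
is a $j<r$ with digit sum $a$ and $\binom rj\not\equiv0$ modulo~$p$. The
coefficient of $x^{r-j}y^j$ in $(x+cy)^r$ is then $\binom rjc^a$, and in
$y^r$ it is zero. So the $p+1$ powers are linearly independent. If
$T\phi\in pH$, then each term of~\eqref{eq:T} vanishes modulo~$p$. Taking
$\delta=\smallmat100p$, we get $\phi(D)(1,0)\in p\Zp$ for every~$D$. Since
$\Gamma$ is transitive on $\Fp^2\smallsetminus\{0\}$, the symbol $\phi$ takes
values in~$V'$.
\end{proof}

\begin{proposition}\label{prop:cohone}
The projector $e$ induces an isomorphism $\cH(Q)=H/H'\cong eH/eH'$. Moreover
$H\cap eH$ is equal to $eH$ if $\sigma=b$, and to $eH'$ if $\sigma\neq b$.
\end{proposition}
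\begin{proof}
Suppose $\phi\in H$ and $e\phi=0$. Then $\widetilde{p\phi}$ lies in
$\cH(Q)\subseteq W$, on which $e$ is the identity. So $\widetilde{p\phi}=0$,
that is, $\phi\in H'$. This proves the first claim. If $\sigma=b$ then $u$
preserves $H$ by Lemma~\ref{lem:digits}, and hence so does~$e$.

The digits of $r_1=p+(b-1)$ have sum $b$, so $u_1$ preserves $H_1$. By
Lemma~\ref{lem:u}(3) it follows that, for every $r$, the operator $u$
restricts to an automorphism of $\cH(Q)\subseteq W$.

Now assume $\sigma\neq b$, and let $\phi\in H\cap eH$. Then $p\phi\in eH'$,
so $p\phi=u\psi$ for some $\psi\in eH'$. We have $\widetilde\psi\in W$ and
$u\widetilde\psi=\widetilde{p\phi}\in\cH(Q)$, so
$\widetilde\psi\in\cH(Q)$. Choose $\chi\in H$ with
$\widetilde{p\chi}=\widetilde\psi$. By Lemma~\ref{lem:u}(2),
$$T\chi=u(p\chi)\equiv u\psi=p\phi\pmod{pH'}.$$
Thus $T\chi\in pH$, and $\chi\in H'$ by Lemma~\ref{lem:digits}. So
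$\widetilde\psi=0$, whence $\widetilde{p\phi}=0$ and $\phi\in H'\cap eH=eH'$.
\end{proof}

\begin{corollary}
Theorem~\ref{thm:one} holds.
\end{corollary}
\begin{proof}
By Propositions~\ref{prop:qone} and~\ref{prop:cohone}, it remains only to
check that $\sum_{\mathfrak m}\dim\cH(Q)=d'$ and $\rank B=d$, the sum being
over the maximal ideals of type~$b$.

By~\eqref{eq:Q} we have $\cH(Q)=\cH(\Vbar_{p-1-b}\otimes\det^b)$. Let $w$ be
$b$ or $p+1-b$. Then $3\leq w\leq p-2$, so $(V_{w-2})_\Gamma=0$ and
$\Symb(\Vbar_{w-2})=\Symb(V_{w-2})/p$. Each cusp form of weight $w$
contributes two to the dimension of this space, and each Eisenstein series
contributes one. Twist the corresponding Galois representation by $\omega$ if
we are considering $\Vbar_{b-2}\otimes\det$, and by $\omega^b$ if we are
considering $\Vbar_{p-1-b}\otimes\det^b$. By parts (1) and (2) of
Theorem~\ref{thm:galois}, the result has type $b$ exactly when the form is
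ordinary. This gives the formula for $d'$. By Corollary~\ref{cor:W}
and~\eqref{eq:W} it also gives
$$2\rank B=d'+\dim M_b^{\ord}+\dim S_b^{\ord}.$$
The right side is $2d$, because the spaces of Eisenstein series in weights
$b$ and $p+1-b$ have the same dimension.
\end{proof}

\begin{corollary}
Let $p\geq7$, or let $p=5$ and $N\geq3$. For every $j\geq1$ there is a weight
$k$ in which $C^{\coh}(e_1)=0$ and $C(e_1)$ has an element of order~$p^j$. In
particular the first part of Question~\ref{q:main} has a negative answer.
\end{corollary}
\begin{proof}
Take $b=4$ if $p\geq7$ and $b=3$ if $p=5$. There is an Eisenstein series of
weight $b$ for $\Gamma$, so $d\geq1$. The weight $k=bp^{j+1}+2$
satisfies~$(*)$, and has $\sigma=b$ and $n=j$.
\end{proof}

We finish with individual eigenforms. Let $f$ have slope one.
By~\eqref{eq:W}, at least one of the following holds:

(a) $\rhobar_f\otimes\omega^{-1}$ comes from an ordinary form of weight~$b$
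and level~$N$;

(b) $\rhobar_f\otimes\omega^{-b}$ comes from an ordinary form of weight
$p+1-b$ and level~$N$.

\noindent If both hold, then the two ordinary forms are companion forms.

\begin{corollary}\label{cor:newform}
Assume $(*)$. Let $f$ be a newform of weight $k$, level $N\geq5$ and slope
one, with $\rhobar_f$ irreducible, and suppose that only one of (a) and (b)
holds. Then
$$c(f)=\begin{cases}
p^{n-1}c^{\coh}(f)&\mbox{if (b) holds and }\sigma\neq b,\\
p^{n}c^{\coh}(f)&\mbox{otherwise.}\end{cases}$$
\end{corollary}
\begin{proof}
Let $\mathfrak m$ be the maximal ideal attached to $f$, and let $\T'$ be the
quotient of $\T$ acting faithfully on $B_{\mathfrak m}$. Then
$B_{\mathfrak m}\cong\Hom(\T',\Zp)$. By hypothesis $W$ is a twist of a
non-Eisenstein localisation of $H_w/p$, where $w$ is $b$ or $p+1-b$. Since
$w<p$, Theorem~2.1 of~\cite{fj} says that this localisation is free of rank
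two over the corresponding localisation of the mod~$p$ Hecke algebra of
weight~$w$. That algebra is spanned by the $T_\nu$ with $p\nmid\nu$, because
a non-zero mod~$p$ cusp form of weight less than $p$ is never a power series
in $q^p$ (see~\cite{katz2}). So $eH'$ is generated by two elements over
$\T'$, by Corollary~\ref{cor:W}. Comparing ranks, it is free of rank two.

Extend scalars to $\cO$, let $e_f$ be the projector onto $f$, and put
$\eta=\{a\in K:ae_f\in\T'\}$. Then $ae_f$ preserves $B_{\mathfrak m}$ if and
only if $a\in\eta$, and the same is true for $eH'$. Now $c(f)$ consists of
the $a$ with $ae_f(eS)\subseteq B$, so $c(f)=p^n\eta$ by
Proposition~\ref{prop:qone}. Similarly $c^{\coh}(f)$ consists of the $a$ with
$ae_f(eH)\subseteq H\cap eH$. In case (a) we have $H=H'$, so
$c^{\coh}(f)=\eta$. In case (b) we have $W=\cH(Q)$, so $eH=p^{-1}eH'$ by
Proposition~\ref{prop:cohone}. The same proposition then gives
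$c^{\coh}(f)=\eta$ if $\sigma=b$, and $c^{\coh}(f)=p\eta$ if not.
\end{proof}

\begin{corollary}
Let $p=17$ and $N=1$, and suppose that $k\equiv14$ modulo~$16$ and
$k\not\equiv14$ modulo~$17$. There is a unique normalised eigenform $f$ of
weight $k$ and slope one with $a_\ell(f)\equiv\ell\tau(\ell)$ for all
$\ell\neq17$. It has coefficients in $\Z_{17}$, and
$$c(f)=\bigl(17^{\lfloor\log_{17}((k-18)/12)\rfloor}\bigr),\qquad
c^{\coh}(f)=(1).$$
\end{corollary}
\begin{proof}
Here $(*)$ holds with $b=12$. The form $\Delta$ is ordinary at $17$, as
$\tau(17)=-6905934\equiv10$ modulo~$17$. So the ideal $\mathfrak m$ attached
to $\omega\otimes\rhobar_\Delta$ has type~$12$. It is not the ideal attached
to $\omega\oplus\omega^{12}$, because $\tau(2)\not\equiv1+2^{11}$. There are
no cusp forms of weight $p+1-b=6$, so $\cH(Q)=0$ and $\dim W=2$. Thus
$B_{\mathfrak m}$ has rank one by Corollary~\ref{cor:W}, and the result
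follows from Propositions~\ref{prop:qone} and~\ref{prop:cohone}.
\end{proof}

\begin{remark}
The first weight in this family with $c(f)\neq(1)$ is $k=222$, which is the
example in the introduction.
\end{remark}

\end{document}
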